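\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EEE}{\mathscr{E}}
\newcommand{\KKK}{\mathscr{K}}
\newcommand{\LLL}{\mathscr{L}}
\newcommand{\MMM}{\mathscr{M}}
\newcommand{\NNN}{\mathscr{N}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bim}{\operatorname{Bim}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\ab}{\mathrm{a}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
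\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Theta groups and uniruled K\"ahler threefolds]
{Theta groups and bimeromorphic selfmaps of uniruled K\"ahler threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Prokhorov and Shramov that a
non-algebraic uniruled compact K\"ahler threefold with non-Jordan group of
bimeromorphic selfmaps is bimeromorphic to a projectivized vector bundle over a
torus of algebraic dimension~$1$, and we sharpen it to a criterion. Their
additional assertion about threefolds of algebraic dimension~$2$ is false as
stated; we give a counterexample and prove a corrected version.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The group $\Bim(X)$ of bimeromorphic selfmaps of a compact complex manifold~$X$
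is often too large to be a Lie group. One can still ask whether its finite
subgroups behave like finite groups of matrices.

\begin{definition}[{\cite[Definition~2.1]{Pop}}]
A group is \emph{Jordan} if, for some constant $J$, each of its finite subgroups
has a normal abelian subgroup of index at most~$J$.
\end{definition}

The word ``normal'' can be dropped, since a subgroup of index $J$ contains a
normal subgroup of index at most~$J!$. The basic example is $\GL_n(\CC)$, and
J.-P.\,Serre \cite{Ser} added the plane Cremona group to the list.
Yu.\,Zarhin \cite{Zar14} used Mumford's theta groups to show that the property
fails for the product of $\PP^1$ and an elliptic curve. Algebraic surfaces and
threefolds with non-Jordan $\Bim(X)$ were classified in \cite{Pop} and
\cite{PS18}. For non-uniruled compact K\"ahler threefolds the group $\Bim(X)$ is
always Jordan, see \cite{PS22} and \cite{Gol}.

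The remaining K\"ahler threefolds were studied by Yu.\,Prokhorov and
C.\,Shramov. Let $X$ be a non-algebraic uniruled compact K\"ahler threefold such
that $\Bim(X)$ is not Jordan, and write $\ab(\cdot)$ for the algebraic
dimension. Their main result \cite[Theorem~1.4]{PS20} consists of two
assertions.
\begin{itemize}
\item[(A)] There are a two-dimensional complex torus $S$ with $\ab(S)=1$ and a
rank~$2$ vector bundle on $S$ whose projectivization is bimeromorphic to~$X$.
\item[(B)] If $\ab(X)=2$, then $X$ is bimeromorphic to $\PP^1\times S$.
\end{itemize}

We give a short proof of a stronger form of~(A). We do not prove~(B), because
\emph{it is false}: see Example~\ref{example:counter}, and
Remark~\ref{remark:gap} for the step of \cite{PS20} that fails. What is true is
that (B) holds after a finite unramified base change. The precise result is as
follows.

\begin{theorem}\label{theorem:main}
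Let $X$ be a non-algebraic uniruled compact K\"ahler threefold. The group
$\Bim(X)$ is not Jordan if and only if $X$ is bimeromorphic to
$\PP(\OOO_S\oplus\LLL)$, where $S$ is a two-dimensional complex torus with
$\ab(S)=1$ and $\LLL\in\Pic^0(S)$. In this case $S$ has a unique one-dimensional
subtorus~$F$, and the following assertions hold.
\begin{itemize}
\item[(i)] One has $\ab(X)=2$ if and only if $\LLL|_F$ has finite order. If this
order is~$n$, then $X$ is bimeromorphic to the quotient of
$\PP^1\times\widetilde S$ by a free diagonal action of $\ZZ/n\ZZ$, where
$\widetilde S\to S$ is a cyclic unramified cover of degree~$n$.
\item[(ii)] If $\LLL|_F$ is trivial, then $X$ is bimeromorphic to
$\PP^1\times S$. Otherwise $X$ is not bimeromorphic to the product of $\PP^1$
with any compact complex surface.
\end{itemize}
\end{theorem}

\begin{remark}
Every order of $\LLL|_F$, finite or infinite, occurs. Infinite order gives
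threefolds of algebraic dimension~$1$ with non-Jordan $\Bim(X)$; whether such
threefolds exist was asked in \cite[Remark~1.5]{PS20}.
\end{remark}

The only proof of (A) that we know of is the original one; the survey
\cite[\S4]{BZ23} quotes both assertions from \cite{PS20}. That proof goes
through the classification of surfaces with unbounded finite groups of
bimeromorphic selfmaps, and treats elliptic surfaces and tori of algebraic
dimension~$0$ by different methods (for the latter case see also \cite{BZ21}).
It also needs standard models of conic bundles, the Jordan property of
automorphism groups of K\"ahler manifolds \cite{Kim}, and the results
of~\cite{Shr}.

We use none of these. The threefold $X$ is fibred into rational curves over a
surface~$S$. For each finite group $G\subset\Bim(X)$ we take any smooth model on
which $G$ acts biholomorphically, and split the direct image of the
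anticanonical bundle into eigensheaves. This shows that, up to bounded index,
$G$ is abelian or lies in the theta group of a line bundle on~$S$. Degenerate
fibers never have to be examined. Restriction to a single orbit of $\Aut^0(S)$
then shows that all theta groups are abelian unless $S$ is a torus, and on a
torus the question is one of linear algebra.

Several of the ideas are borrowed. That a fiberwise map of finite order greater
than~$2$ forces a conic bundle to have sections was observed by T.\,Bandman and
Yu.\,Zarhin \cite{BZ17} and, in the analytic setting, by C.\,Shramov
\cite[Lemma~4.1]{Shr}; our eigensheaves are a linear version of his two fixed
divisors. The passage to a subgroup of index~$2$ in
Proposition~\ref{proposition:key} is a form of \cite[Lemma~5.2]{Ser}, and the
case of a bounded kernel there is the argument of \cite[Lemma~2.8]{PS14}. Theta
groups were used to establish the Jordan property for automorphisms of ruled
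surfaces in \cite{Zar15}; see \cite{Yas} for a recent application over
non-closed fields. The ``if'' part of the criterion is Zarhin's construction,
cf.~\cite[Theorems~1.9, 1.10, and~1.12]{Zar19}.

\smallskip
Section~\ref{section:prelim} lists the classical facts that we need.
Section~\ref{section:theta} describes theta groups on non-algebraic K\"ahler
surfaces. In Section~\ref{section:MRC} we reduce finite subgroups of $\Bim(X)$
to theta groups and prove~(A). Section~\ref{section:tori}, which is not needed
for~(A), contains the converse, the counterexample to~(B), and the rest of the
proof of Theorem~\ref{theorem:main}.

Manifolds are connected, surfaces and threefolds are smooth, and bundles are
holomorphic. A \emph{typical} fiber is a fiber over a point outside some proper
closed analytic subset. We write $\KKK_X$ for the canonical bundle and
$\Aut^0(X)$ for the identity component of $\Aut(X)$. For a line bundle $\LLL$
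on~$S$ we put $P_\LLL=\PP(\OOO_S\oplus\LLL)$, and view it as the total space of
$\LLL$ completed by a section at infinity.

\section{Preliminaries}\label{section:prelim}

In this section we state some classical results on K\"ahler manifolds, surfaces,
and tori.

A compact K\"ahler manifold $X$ is projective if it has no non-zero holomorphic
$2$-forms \cite{Kod}, and also if $\ab(X)=\dim X$ \cite{Moi}. By the first
criterion, a non-algebraic compact K\"ahler surface has non-negative Kodaira
dimension, so the next theorem applies to it.

\begin{theorem}[Fujiki, Lieberman]\label{theorem:FL}
Let $S$ be a compact K\"ahler manifold of non-negative Kodaira dimension. Then
$\Aut^0(S)$ is a complex torus, possibly trivial, and the finite subgroups of
$\Aut(S)/\Aut^0(S)$ have bounded order.
\end{theorem}

The first assertion is \cite[Corollary~5.11]{Fuj}. For the second, $\Aut^0(S)$
has finite index in the kernel of the action of $\Aut(S)$ on $H^2(S,\QQ)$ by
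\cite[Theorem~4.8]{Fuj} or \cite[Proposition~2.2]{Lie}, and finite subgroups of
$\GL_m(\QQ)$ have bounded order by Minkowski's theorem; see also
\cite[Proposition~3.5]{BZ23}.

\begin{lemma}\label{lemma:orthogonal}
Let $\LLL$ be a line bundle on a non-algebraic compact complex surface~$S$.
Then $\LLL\cdot D=0$ for every curve $D$ with $D^2\ge 0$. If $S$ is a torus,
then $\LLL\cdot D=0$ for every divisor~$D$.
\end{lemma}

\begin{proof}
A surface that carries a line bundle of positive self-intersection is projective
\cite[Theorem~IV.6.2]{BHPV}. Hence $D^2=0$ and
$c_1(\LLL)^2+2m\,\LLL\cdot D\le 0$ for all $m\in\ZZ$, which gives
$\LLL\cdot D=0$. On a torus every irreducible curve can be moved by a
translation, and so has non-negative self-intersection.
\end{proof}

Let $A=V/\Lambda$ be a complex torus, and let $\LLL$ be a line bundle on~$A$. We
use the following parts of the Appell--Humbert theory, see
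\cite[\S\S2.1--2.4]{BL}.
\begin{itemize}
\item[(T1)] The class $c_1(\LLL)$ is an alternating form
$E\colon\Lambda\times\Lambda\to\ZZ$, whose real extension to $V$ satisfies
$E(iu,iv)=E(u,v)$.
\item[(T2)] Translation by $v\in V$ preserves the isomorphism class of $\LLL$ if
and only if $E(v,\Lambda)\subset\ZZ$.
\item[(T3)] The group $\Pic^0(A)$ of line bundles with $E=0$ is isomorphic to
$\Hom(\Lambda,\mathrm{U}(1))$. A character $\chi$ corresponds to the quotient of
$V\times\CC$ by the action $\lambda\cdot(v,z)=(v+\lambda,\chi(\lambda)z)$
of~$\Lambda$.
\end{itemize}

\section{Theta groups}\label{section:theta}

In this section we show that, among non-algebraic K\"ahler surfaces, only tori
can have non-abelian theta groups.

\begin{definition}[{cf.~\cite[\S1]{Mum}}]
Let $\LLL$ be a line bundle on a compact complex manifold~$S$. The
\emph{theta group} $\Theta(\LLL)$ consists of the automorphisms of the total
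space of $\LLL$ that cover an element of $\Aut^0(S)$ and are linear on the
fibers.
\end{definition}

The kernel of the homomorphism $\Theta(\LLL)\to\Aut^0(S)$ is the central
subgroup $\CC^*$ of scalars. The following lemma is standard.

\begin{lemma}\label{lemma:torus}
Let $\LLL$ be a line bundle on a complex torus $A=V/\Lambda$.
\begin{itemize}
\item[(i)] If $c_1(\LLL)=0$, then $\Theta(\LLL)$ is abelian and maps onto~$A$.
\item[(ii)] If $\dim A=2$ and $d=c_1(\LLL)^2\neq 0$, then $\CC^*$ has index
$d^2/4$ in~$\Theta(\LLL)$.
\item[(iii)] If $\dim A=2$ and $c_1(\LLL)^2=0$, but $c_1(\LLL)\ne 0$, then there
are a one-dimensional subtorus $F\subset A$ and a divisor $D$ such that
$\LLL(-D)\in\Pic^0(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The abelian group $V\times\CC^*$ acts on the quotient described in (T3). Its
image in $\Theta(\LLL)$ contains the scalars and maps onto~$A$, so it is the
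whole group.

(ii) The Pfaffian of $E=c_1(\LLL)$ equals $\pm d/2$. By (T2), the group
$\Theta(\LLL)/\CC^*$ has order $\det E=d^2/4$.

(iii) Here $E$ is degenerate and non-zero. Its kernel is spanned by lattice
vectors, and by (T1) it is a complex line. So it defines a subtorus~$F$. The
form $E$ descends to the lattice of the elliptic curve $A/F$, where it is the
class of a divisor. Take for $D$ the pull-back of this divisor.
\end{proof}

\begin{proposition}\label{proposition:orbit}
Let $\LLL$ be a line bundle on a non-algebraic compact K\"ahler surface~$S$. If
$\Theta(\LLL)$ is not abelian, then $S$ is a complex torus and
$c_1(\LLL)\neq 0$.
\end{proposition}

\begin{proof}
By Theorem~\ref{theorem:FL}, the group $T=\Aut^0(S)$ is a complex torus. In
particular, all commutators in $\Theta(\LLL)$ are scalars. Let $O\subset S$ be
any $T$-orbit. It is a submanifold isomorphic to a quotient torus of~$T$, and
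$T$ acts on it by translations. The restriction
$\Theta(\LLL)\to\Theta(\LLL|_O)$ is injective on scalars, so $\Theta(\LLL|_O)$
is not abelian. By Lemma~\ref{lemma:torus}(i) we have $c_1(\LLL|_O)\ne 0$.

Thus $O$ is not a point. Suppose that it is a curve. Its normal bundle is
preserved by all translations of~$O$, so it has degree~$0$ by (T2). Then
$O^2=0$, and $\LLL\cdot O=0$ by Lemma~\ref{lemma:orthogonal}, which is a
contradiction. Therefore $O=S$.
\end{proof}

\section{Fibration into rational curves}\label{section:MRC}

In this section $X$ is a non-algebraic uniruled compact K\"ahler threefold. We
begin with a well-known description of its maximal rationally connected
fibration (cf.~\cite[Theorem~9.1]{CP} and \cite[\S3]{PS20}), and include the
usual proof.

\begin{lemma}\label{lemma:MRC}
There are a non-algebraic compact K\"ahler surface $S$ and a dominant
meromorphic map $\tau\colon X\dashrightarrow S$ with typical fiber $\PP^1$ which
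is equivariant with respect to a homomorphism $\Bim(X)\to\Aut(S)$.
\end{lemma}

\begin{proof}
Let $\tau\colon X\dashrightarrow S$ be the maximal rationally connected
fibration \cite[Theorem~2.3, Remark~2.8]{Cam92}, with $S$ smooth. It is
equivariant with respect to a homomorphism $\Bim(X)\to\Bim(S)$, and
$\dim S\le 2$ because $X$ is uniruled. After blowing up $X$, we may assume that
$\tau$ is holomorphic. A typical fiber $Z$ is K\"ahler and rationally connected.
Hence it is projective \cite{Cam81} and has no non-zero holomorphic forms of
positive degree \cite[Corollary~IV.3.8]{Kol}.

If $\dim S\le 1$, then $\Omega^2_X|_Z$ is either $\Omega^2_Z$ or an extension of
$\Omega^2_Z$ by~$\Omega^1_Z$. So all holomorphic $2$-forms on $X$ vanish, and
$X$ is projective. Thus $\dim S=2$ and $Z\cong\PP^1$. The threefold $X$ is
bimeromorphic to a subvariety of $\PP(\tau_*\KKK_X^{-1})$; if $S$ were
projective, this would give $\ab(X)=3$. So $S$ is not algebraic. As an image of
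a compact K\"ahler manifold, $S$ is bimeromorphic to one \cite[Theorem~5]{Var},
and then all its smooth models are K\"ahler \cite[Theorem~IV.3.1]{BHPV}.
Finally, replace $S$ by its minimal model. Since its Kodaira dimension is
non-negative, we get $\Bim(S)=\Aut(S)$, see e.g.\
\cite[Proposition~3.5]{PS21}.
\end{proof}

We fix $\tau\colon X\dashrightarrow S$, and call a line bundle $\LLL$ on $S$
\emph{admissible} if $X$ is bimeromorphic to $P_\LLL$ over~$S$. The next lemma
compares two such bundles.

\begin{lemma}\label{lemma:compare}
Let $\LLL$ and $\NNN$ be line bundles on a compact complex manifold. Then
$P_\LLL$ and $P_\NNN$ are bimeromorphic over this manifold if and only if
$\NNN\cong\LLL(D)$ or $\NNN\cong\LLL^{-1}(D)$ for some divisor~$D$.
\end{lemma}

\begin{proof}
The second condition means that one of the bundles $\NNN\otimes\LLL^{\mp1}$ has
a non-zero meromorphic section~$f$. Such a section gives the bimeromorphic map
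$z\mapsto fz^{\pm1}$.

Conversely, in local fiber coordinates $z$ on $\LLL$ and $w$ on $\NNN$ a
bimeromorphic map over the base has the form
\[
w=\frac{az+b}{cz+d}.
\]
The coefficients are determined up to a common factor by the values of $w$ at
three general constants~$z$, so they can be chosen meromorphic. Under a change
of trivializations $z'=\lambda z$, $w'=\mu w$, the point $(a:b:c:d)$ becomes
$(\mu a:\lambda\mu b:c:\lambda d)$. At least one of $ad$ and $bc$ is not
identically zero. In the first case $a/d$ is a non-zero global meromorphic
section of $\NNN\otimes\LLL^{-1}$, and in the second case $b/c$ is one of
$\NNN\otimes\LLL$.
\end{proof}

The main step of the proof is the following.

\begin{proposition}\label{proposition:key}
There is a constant $J$ such that every finite group $G\subset\Bim(X)$ has a
subgroup of index at most $J$ that either is abelian or embeds into
$\Theta(\LLL)$ for some admissible line bundle~$\LLL$.
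\end{proposition}

\begin{proof}
By Theorem~\ref{theorem:FL}, after passing to a subgroup of bounded index we may
assume that $G$ acts on $S$ through the torus $T=\Aut^0(S)$. The image of the
meromorphic map
\[
X\dashrightarrow S\times X^{|G|},\qquad
x\mapsto\big(\tau(x),(gx)_{g\in G}\big),
\]
is bimeromorphic to~$X$, and $G$ acts on it biholomorphically, by its action
on~$S$ and by permuting the other factors. Replacing $X$ by the canonical
resolution \cite[\S13]{BM} of this image, we may assume that $G\subset\Aut(X)$
and that $\tau$ is holomorphic. Let $S^\circ\subset S$ be the set of regular
values of~$\tau$. It is connected, and the fibers over it are isomorphic
to~$\PP^1$.

Let $H$ be the kernel of $G\to T$. It acts faithfully on some fiber
$X_s=\tau^{-1}(s)$ with $s\in S^\circ$, so it is a finite subgroup of
$\PGL_2(\CC)$. Thus $H$ is generated by two elements, and it is cyclic or
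dihedral if $|H|>60$.

Suppose that $|H|\le 60$. The group $G/H\subset T$ is generated by $2\dim T$
elements, so $G$ is generated by $r=2+2\dim T$ elements. Since $G/H$ is abelian,
each of them has at most $60$ conjugates. The center of $G$ is the intersection
of their centralizers, so it has index at most~$60^r$, and we are done.

Suppose now that $|H|>60$. Then $H$ has a characteristic cyclic subgroup
$\langle h\rangle$ of order $n\ge 3$, and this subgroup is normal in~$G$. The
group $G$ acts on the torsion-free coherent sheaf
\[
\EEE=\tau_*\KKK_X^{-1}.
\]
The action of $h$ is $\OOO_S$-linear, so $\EEE$ is the direct sum of the
eigensheaves of~$h$. Over $S^\circ$ the sheaf $\EEE$ is a vector bundle. Its
fiber at $s$ is the space of vector fields on~$X_s$, tensored with the line
$(\KKK_S^{-1})_s$ on which $h$ acts trivially. Choose a coordinate $z$ on $X_s$
such that $h(z)=\zeta z$, where $\zeta$ is a primitive $n$-th root of unity.
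Then
\[
\partial_z,\qquad z\,\partial_z,\qquad z^2\partial_z
\]
are eigenvectors of $h^*$ with eigenvalues $\zeta^{-1}$, $1$, $\zeta$, which are
distinct because $n\ge 3$. Hence
\[
\EEE=\EEE_{-1}\oplus\EEE_0\oplus\EEE_1,
\]
where $\EEE_k$ has rank one and eigenvalue~$\zeta^k$. In particular, the
eigenvalues are the same at all points of~$S^\circ$, so every fiber over
$S^\circ$ has a coordinate $z$ as above.

Since $G$ normalizes $\langle h\rangle$, it permutes the three summands and
preserves~$\EEE_0$. So a subgroup $G'\subset G$ of index at most~$2$ preserves
each of them. The double duals $\LLL_k=\EEE_k^{\vee\vee}$ are reflexive sheaves
of rank one on a manifold, that is, line bundles. The group $G'$ acts on them,
and hence on
\[
\LLL=\LLL_0\otimes\LLL_1^{-1}.
\]

Let $u_0$ and $u_1$ be generators of $\LLL_0$ and $\LLL_1$ on a small
neighborhood $U$ of any point of~$S$. As $\LLL_k/\EEE_k$ is a torsion sheaf, the
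$u_k$ are meromorphic sections of $\KKK_X^{-1}$ on $\tau^{-1}(U)$, and their
ratio is a meromorphic function there. The formula
\[
\varphi(x)=\frac{u_1}{u_0}(x)\cdot\big(u_0\otimes u_1^{-1}\big)\big(\tau(x)\big)
\]
does not depend on the choice of the generators. It therefore defines a
$G'$-equivariant meromorphic map $\varphi\colon X\dashrightarrow P_\LLL$
over~$S$. On every fiber over $S^\circ$ the function $u_1/u_0$ is a non-zero
multiple of $z^2\partial_z/z\partial_z=z$. Hence $\varphi$ is bimeromorphic. So
$\LLL$ is admissible, and the homomorphism $G'\to\Theta(\LLL)$ is injective.
\end{proof}

We can now prove assertion~(A) in its stronger form.

\begin{theorem}\label{theorem:A}
If $\Bim(X)$ is not Jordan, then $S$ is a complex torus with $\ab(S)=1$, and $X$
is bimeromorphic to $P_{\LLL}$ for some $\LLL\in\Pic^0(S)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{proposition:key}, there is an admissible line bundle $\NNN$
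with non-abelian theta group. By Proposition~\ref{proposition:orbit}, the
surface $S$ is a torus and $c_1(\NNN)\neq 0$. Lemmas~\ref{lemma:compare}
and~\ref{lemma:orthogonal} show that all admissible line bundles have the same
self-intersection~$d$. If $d\ne 0$, then all their theta groups have an abelian
subgroup of index $d^2/4$ by Lemma~\ref{lemma:torus}(ii), so $\Bim(X)$ is Jordan
by Proposition~\ref{proposition:key}. Hence $d=0$, and
Lemma~\ref{lemma:torus}(iii) applies to~$\NNN$. The non-algebraic surface $S$
maps onto the curve~$S/F$, so $\ab(S)=1$. The line bundle
$\LLL=\NNN(-D)\in\Pic^0(S)$ is admissible by Lemma~\ref{lemma:compare}.
\end{proof}

\section{Bundles over tori of algebraic dimension one}\label{section:tori}

In this section we study the threefolds that appear in
Theorem~\ref{theorem:A}. Let $S=V/\Lambda$ be a two-dimensional complex torus
with $\ab(S)=1$, and let $\LLL\in\Pic^0(S)$ correspond to a character~$\chi$.

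The surface $S$ contains a curve. Its class is non-zero, and has square zero by
Lemma~\ref{lemma:orthogonal}. So $S$ has a one-dimensional subtorus $F$ by
Lemma~\ref{lemma:torus}(iii). Let $\theta\colon S\to C=S/F$ be the quotient map.
By Lemma~\ref{lemma:orthogonal} every irreducible curve on $S$ has zero
intersection with~$F$, and so is a fiber of~$\theta$. Thus $F$ is unique, and
\emph{the line bundles $\OOO_S(D)$ are exactly the pull-backs of line bundles
on~$C$}.

By (T3) we have $P_\LLL=(V\times\PP^1)/\Lambda$. This threefold is uniruled. It
is K\"ahler, because $\Lambda$ preserves the product of a flat metric and the
Fubini--Study metric. It contains $S$ as the zero section, so it is not
projective, and $1\le\ab(P_\LLL)\le 2$.

\begin{lemma}[{cf.~\cite{Zar14}, \cite{Zar19}}]\label{lemma:Zarhin}
The group $\Bim(P_\LLL)$ is not Jordan.
\end{lemma}

\begin{proof}
Let $\MMM$ be a line bundle of degree $m>0$ on~$C$. The group $\Theta(\MMM)$ is
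a central extension of the $m$-torsion subgroup of $C$ with non-degenerate
commutator pairing \cite[\S1]{Mum}. So it contains two elements whose commutator
is a scalar of order~$m$. Lift their images in $C$ to torsion points
$s_1,s_2\in S$. The two elements pull back to elements of $\Theta(\theta^*\MMM)$
over $s_1$ and~$s_2$. Tensor these with elements of the abelian group
$\Theta(\LLL)$ over $s_1$ and~$s_2$, see Lemma~\ref{lemma:torus}(i). We obtain
$\alpha,\beta\in\Theta(\LLL\otimes\theta^*\MMM)$ whose commutator is a scalar of
order~$m$.

After multiplication by scalars, $\alpha$ and $\beta$ have finite order, and so
generate a finite group. It embeds into $\Bim(P_\LLL)$ by
Lemma~\ref{lemma:compare}. A normal abelian subgroup of index $j$ in it contains
$\alpha^j$ and~$\beta^j$, so $[\alpha,\beta]^{j^2}=1$ and $j^2\ge m$. Since $m$
is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lemma:a2}
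Assertions \textup{(i)} and \textup{(ii)} of Theorem~\ref{theorem:main} hold for
$X=P_\LLL$.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_F\oplus\Lambda'$, where $\Lambda_F$ is the lattice
of~$F$. Characters that are trivial on $\Lambda_F$ give pull-backs from~$C$. So
by Lemma~\ref{lemma:compare} we may assume that $\chi$ is trivial on~$\Lambda'$,
without changing $\LLL|_F$. Then $\chi$ and $\LLL|_F$ have the same order.

Suppose that this order $n$ is finite, and put $\widetilde S=V/\ker\chi$. Then
$P_\LLL$ is the quotient of $\widetilde S\times\PP^1$ by the free diagonal
action of $\Lambda/\ker\chi\cong\ZZ/n\ZZ$; for $n=1$ it is $S\times\PP^1$. The
function $z^n$ descends to $P_\LLL$ and is non-constant on the fibers over~$S$.
Hence $\ab(P_\LLL)=2$.

Suppose that $\ab(P_\LLL)=2$, and take a meromorphic function $f$ on $P_\LLL$
that is not a pull-back from~$S$. If $f$ has no pole along the zero section,
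subtract from it the pull-back of its restriction to that section. Now $f$ has
order $k\neq 0$ along the zero section. Its leading coefficient in the fiber
coordinate is a non-zero meromorphic section of~$\LLL^{-k}$. So $\LLL^{-k}$ is a
pull-back from~$C$, and $\LLL|_F$ has finite order.

Finally, suppose that $P_\LLL$ is bimeromorphic to $\PP^1\times Y$ for a
surface~$Y$. Since $S$ has no rational curves, the resulting map
$\PP^1\times Y\dashrightarrow S$ factors through~$Y$. Its typical fiber is
irreducible, so the map $Y\dashrightarrow S$ is bimeromorphic. Thus $P_\LLL$ is
bimeromorphic to $\PP^1\times S$ over~$S$. By Lemma~\ref{lemma:compare} we have
$\LLL\cong\OOO_S(D)$, so $\LLL$ is a pull-back from~$C$, and $\LLL|_F$ is
trivial.
\end{proof}

Since $\chi|_{\Lambda_F}$ can be prescribed arbitrarily, assertion~(B) fails
over every such torus. Here is an explicit case.

\begin{example}\label{example:counter}
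Let $\Lambda\subset\CC^2$ be the lattice with basis
\[
(1,0),\quad (i,0),\quad (0,1),\quad (\sqrt2,i),
\]
and let $S=\CC^2/\Lambda$. The second coordinate maps $S$ onto $C=\CC/\ZZ[i]$
with kernel $F\cong\CC/\ZZ[i]$. If $S$ were algebraic, Poincar\'e's reducibility
theorem would give a subtorus complementary to~$F$. Its tangent line would
contain vectors $(p,1)$ and $(ip,i)$ of $\Lambda\otimes\QQ$. Then both $p$ and
$ip-\sqrt2$ would lie in~$\QQ(i)$, which is impossible. So $\ab(S)=1$.

Let $\chi$ be $-1$ on the first basis vector and $1$ on the others, and let
\[
X=(\CC^2\times\PP^1)/\Lambda,\qquad
\lambda\cdot(v,z)=(v+\lambda,\chi(\lambda)z).
\]
This is a non-algebraic uniruled compact K\"ahler threefold, and $\Bim(X)$ is
not Jordan by Lemma~\ref{lemma:Zarhin}. The bundle $\LLL|_F$ has order~$2$. By
Lemma~\ref{lemma:a2} we have $\ab(X)=2$, but $X$ is not bimeromorphic to the
product of $\PP^1$ with any surface.
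\end{example}

\begin{remark}\label{remark:gap}
In \cite{PS20}, assertion (B) is derived from Lemma~7.1. Applied to the
algebraic reduction $\eta\colon X\dashrightarrow B$, that lemma says that the
map $X\dashrightarrow S\times_C B$ is bimeromorphic. Its proof asserts that if
this map has degree greater than~$1$ and its branch divisor does not
dominate~$B$, then the fibers of $\eta$ are disconnected. However, the fibers of
$S\times_C B\to B$ are elliptic curves, and these have connected unramified
covers. In Example~\ref{example:counter} one has $B=C\times\PP^1$ and
$\eta(v_1,v_2,z)=(v_2,z^2)$. A typical fiber of $\eta$ is the connected curve
$\CC/(2\ZZ+i\ZZ)$, while the map $X\to S\times_C B=S\times\PP^1$ has degree~$2$
and is branched only along $S\times\{0,\infty\}$. The proof of (A) in
\cite{PS20} does not use that lemma.
\end{remark}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
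The ``only if'' part is Theorem~\ref{theorem:A}, and the ``if'' part is
Lemma~\ref{lemma:Zarhin}. The subtorus $F$ was described at the beginning of
this section. Assertions (i) and~(ii) depend only on the bimeromorphic class
of~$X$, so they follow from Lemma~\ref{lemma:a2}.
\end{proof}

\begin{thebibliography}{BHPV}

\bibitem[BZ17]{BZ17}
T.~Bandman, Yu.~Zarhin, \emph{Jordan groups, conic bundles and abelian
varieties}, Algebr. Geom. \textbf{4} (2017), 229--246.

\bibitem[BZ21]{BZ21}
T.~Bandman, Yu.~Zarhin, \emph{Bimeromorphic automorphism groups of certain
$\PP^1$-bundles}, Eur. J. Math. \textbf{7} (2021), 641--670; arXiv:1910.05849.

\bibitem[BZ23]{BZ23}
T.~Bandman, Yu.~Zarhin, \emph{Automorphism groups of $\PP^1$-bundles over a
non-uniruled base}, Russian Math. Surveys \textbf{78} (2023), 1--64;
arXiv:2103.07015.

\bibitem[BHPV]{BHPV}
W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, \emph{Compact complex surfaces},
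2nd ed., Springer, 2004.

\bibitem[BM]{BM}
E.~Bierstone, P.~Milman, \emph{Canonical desingularization in characteristic
zero by blowing up the maximum strata of a local invariant}, Invent. Math.
\textbf{128} (1997), 207--302.

\bibitem[BL]{BL}
C.~Birkenhake, H.~Lange, \emph{Complex abelian varieties}, 2nd ed., Springer,
2004.

\bibitem[Ca81]{Cam81}
F.~Campana, \emph{Cor\'eduction alg\'ebrique d'un espace analytique faiblement
k\"ahl\'erien compact}, Invent. Math. \textbf{63} (1981), 187--223.

\bibitem[Ca92]{Cam92}
F.~Campana, \emph{Connexit\'e rationnelle des vari\'et\'es de Fano}, Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{25} (1992), 539--545.

\bibitem[CP]{CP}
F.~Campana, T.~Peternell, \emph{Complex threefolds with non-trivial holomorphic
$2$-forms}, J. Algebraic Geom. \textbf{9} (2000), 223--264.

\bibitem[Fu]{Fuj}
A.~Fujiki, \emph{On automorphism groups of compact K\"ahler manifolds}, Invent.
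Math. \textbf{44} (1978), 225--258.

\bibitem[Go]{Gol}
A.~Golota, \emph{Jordan property for groups of bimeromorphic automorphisms of
compact K\"ahler threefolds}, Sb. Math. \textbf{214} (2023), 28--38.

\bibitem[Ki]{Kim}
J.~H.~Kim, \emph{Jordan property and automorphism groups of normal compact
K\"ahler varieties}, Commun. Contemp. Math. \textbf{20} (2018), 1750024.

\bibitem[Kod]{Kod}
K.~Kodaira, \emph{On K\"ahler varieties of restricted type}, Ann. of Math. (2)
\textbf{60} (1954), 28--48.

\bibitem[Kol]{Kol}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Li]{Lie}
D.~Lieberman, \emph{Compactness of the Chow scheme: applications to
automorphisms and deformations of K\"ahler manifolds}, Lecture Notes in Math.
\textbf{670}, Springer, 1978, 140--186.

\bibitem[Mo]{Moi}
B.~Moishezon, \emph{On $n$-dimensional compact varieties with $n$ algebraically
independent meromorphic functions}, Amer. Math. Soc. Transl. (2) \textbf{63}
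(1967), 51--177.

\bibitem[Mu]{Mum}
D.~Mumford, \emph{On the equations defining abelian varieties.~I}, Invent. Math.
\textbf{1} (1966), 287--354.

\bibitem[Po]{Pop}
V.~Popov, \emph{On the Makar-Limanov, Derksen invariants, and finite
automorphism groups of algebraic varieties}, CRM Proc. Lecture Notes
\textbf{54}, Amer. Math. Soc., 2011, 289--311.

\bibitem[PS14]{PS14}
Yu.~Prokhorov, C.~Shramov, \emph{Jordan property for groups of birational
selfmaps}, Compos. Math. \textbf{150} (2014), 2054--2072.

\bibitem[PS18]{PS18}
Yu.~Prokhorov, C.~Shramov, \emph{Finite groups of birational selfmaps of
threefolds}, Math. Res. Lett. \textbf{25} (2018), 957--972.

\bibitem[PS20]{PS20}
Yu.~Prokhorov, C.~Shramov, \emph{Finite groups of bimeromorphic selfmaps of
uniruled K\"ahler threefolds}, Izv. Math. \textbf{84} (2020), 978--1001.
Statements are quoted from arXiv:1910.12334.

\bibitem[PS21]{PS21}
Yu.~Prokhorov, C.~Shramov, \emph{Automorphism groups of compact complex
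surfaces}, Int. Math. Res. Not. (2021); arXiv:1708.03566.

\bibitem[PS22]{PS22}
Yu.~Prokhorov, C.~Shramov, \emph{Finite groups of bimeromorphic selfmaps of
non-uniruled K\"ahler threefolds}, Sb. Math. \textbf{213} (2022);
arXiv:2110.05825.

\bibitem[Se]{Ser}
J.-P.~Serre, \emph{A Minkowski-style bound for the orders of the finite
subgroups of the Cremona group of rank~$2$ over an arbitrary field}, Mosc.
Math.~J. \textbf{9} (2009), no.~1.

\bibitem[Sh]{Shr}
C.~Shramov, \emph{Fiberwise bimeromorphic maps of conic bundles}, Internat. J.
Math. \textbf{30} (2019); arXiv:1908.00750.

\bibitem[Va]{Var}
J.~Varouchas, \emph{K\"ahler spaces and proper open morphisms}, Math. Ann.
\textbf{283} (1989), 13--52.

\bibitem[Ya]{Yas}
E.~Yasinsky, \emph{The Jordan property and Galois descent}, arXiv:2612.48854.

\bibitem[Za14]{Zar14}
Yu.~Zarhin, \emph{Theta groups and products of abelian and rational varieties},
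Proc. Edinb. Math. Soc. (2) \textbf{57} (2014), 299--304.

\bibitem[Za15]{Zar15}
Yu.~Zarhin, \emph{Jordan groups and elliptic ruled surfaces}, Transform. Groups
\textbf{20} (2015), 557--572.

\bibitem[Za19]{Zar19}
Yu.~Zarhin, \emph{Complex tori, theta groups and their Jordan properties}, Proc.
Steklov Inst. Math. \textbf{307} (2019), 22--50; arXiv:1902.06184.

\end{thebibliography}
\end{document}
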